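\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mtx}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{app}{Lemma}
\renewcommand{\theapp}{A.\arabic{app}}
\newtheorem*{ThmI}{Theorem I}
\newtheorem*{ThmII}{Theorem II}
\numberwithin{equation}{section}

\title[Ramification of formal codegrees]{Ramification of formal codegrees and fusion categories of norm $p^2m$}
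\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every formal codegree of a fusion category is shown to lie in the different of its character field. This proves the half-divisibility conjecture of Meng, Schopieray and Yu. The result is combined with the congruence property of the Drinfeld center to determine the Grothendieck rings of all spherical fusion categories whose global dimension is irrational of norm $p^2m$, where $p$ is prime and $m$ is square-free and prime to $p$. They are the rings predicted by a second conjecture of the same authors.
\end{abstract}
\maketitle

\section*{Introduction}

The global dimension of a fusion category plays the role of the order of a finite group, and the formal codegrees play the role of the orders of centralizers. These numbers need not be rational, but their arithmetic is restricted. Ostrik proved that a formal codegree $f$ is a $d$-number \cite{O1}. Thus its valuation $v_p(f)$, normalized by $v_p(p)=1$, is the same at all primes above a rational prime $p$. If $\Nm(f)$ denotes the norm from $\BQ(f)$ to $\BQ$, then
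$$v_p(\Nm f)=[\BQ(f):\BQ]\,v_p(f).$$

Schopieray \cite{S1} studied these norms, and proved for spherical categories that the inequality $v_p(f)\ge\frac12$ holds for \emph{some} prime $p$. Meng, Schopieray and Yu conjectured that it holds for \emph{every} prime dividing $\Nm(f)$, in any fusion category \cite[Conj.~6.3]{MSY}. Our first theorem proves this, and restricts the valuations below $1$ further.

\begin{ThmI}
Let $\CC$ be a fusion category over $\BC$, not necessarily pivotal. Let $E$ be an irreducible representation of its Grothendieck ring, with formal codegree $f$ and character field $K_E$. Then:
\begin{enumerate}
\item[(i)] $f$ lies in the different of $K_E/\BQ$.
\item[(ii)] If $0<v_p(f)<1$, then $v_p(f)=1-1/e$, where $e$ is the ramification index of $p$ in $K_E$. Moreover, $e\ge 2$ and $e\mid p-1$.
\item[(iii)] $v_p(\Nm f)\ge\frac12[\BQ(f):\BQ]$ for every prime $p$ dividing $\Nm(f)$.
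\end{enumerate}
\end{ThmI}

The global dimension $p/(4\sin^2(\pi/p))$ of $\CC(\mathfrak{sl}_2,p-2)_{\rm ad}$, for $p\ge5$, realizes $e=(p-1)/2$. For $p=5$ this is the Fibonacci category $\Fib$, so (iii) is sharp. The proof of Theorem I is short. It is the analogue for fusion rings of Jacobinski's conductor formula for group rings \cite{Ja}.

The main theorem of \cite{MSY} classifies fusion categories of prime global dimension. For irrational dimensions, \cite[Conj.~6.1]{MSY} predicts all the spherical fusion categories whose dimension has norm $p^2m$, with $m$ square-free and prime to $p$. The list involves three families of fusion rules. Let $G=\BZ/p\BZ$ with $p$ odd.

The \emph{near-group} ring has basis $G\cup\{P\}$, with $P^2=\sum_g g+pP$. The \emph{Haagerup--Izumi} ring has basis $G\cup GP$, with $Pg=g^{-1}P$ and $P^2=1+\sum_g gP$ (cf.\ \cite{Iz,EG}). Finally, let $R_p$ be the commutative ring with basis $1,P,A_i,B_i$, $1\le i\le (p-1)/2$, whose $p+1$ characters are
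$$
\begin{array}{c|ccc}
 &P&A_i&B_i\\ \hline
\delta^2=p\delta+1&\delta&\delta+1&\delta-1\\
1\le j\le (p-1)/2&1&2\cos(2\pi ij/p)&0\\
1\le j\le (p-1)/2&-1&0&-2\cos(2\pi ij/p)
\end{array}
$$
The ring $R_3$ is that of the commutative even part of the Haagerup subfactor. Our second theorem is the following.

\begin{ThmII}
Let $\CC$ be a spherical fusion category over $\BC$ whose global dimension is irrational of norm $p^2m$, where $p$ is prime and $m$ is square-free and prime to $p$. After a Galois conjugation, $\CC$ is pseudo-unitary and one of the following holds:
\begin{enumerate}
\item[(i)] $m=5$ and $\CC\simeq\Fib\boxtimes\operatorname{Vec}^\omega_{\BZ/p\BZ}$ for some $3$-cocycle $\omega$.
\item[(ii)] $m=p+4$ and $\CC$ has the near-group fusion rules.
\item[(iii)] $m=p^2+4$ and $\CC$ has the Haagerup--Izumi fusion rules or those of $R_p$.
\item[(iv)] $m=1$, $p=5$ and $\CC\simeq\Fib\boxtimes\Fib$.
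\item[(v)] $m=1$, $p=7$ and $\CC\simeq\CC(\mathfrak{sl}_2,5)_{\rm ad}$.
\end{enumerate}
\end{ThmII}

This proves \cite[Conj.~6.1]{MSY} except for one assertion. The conjecture describes the commutative categories in (iii) as Morita duals of Haagerup--Izumi categories. We determine their fusion rules, but we do not construct the Morita equivalence.

Theorem II rests on the congruence property and Galois symmetry of the center $Z(\CC)$ \cite{NS2,DLN}. Suppose the dimension $D$ is quadratic, with conjugate $D'$, and that $v_\ell(D)=\frac12$. We show that the factor $SL_2(\BZ/\ell\BZ)$ of the modular representation carries the unit object to a vector with very small denominators. This produces a simple object of $Z(\CC)$ of dimension $\pm(D/D'-1)$, and the divisibility of $D$ by this number leaves only three possibilities for $D/D'$. The argument resembles Brauer's theory of exceptional characters.

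We also use the congruence for indicators that underlies the Cauchy theorems of \cite{KSZ,BNRW}. Estimates of conductors by twists, of the kind in Lemma \ref{l:cond}, go back to \cite{La,O2}. The Galois orbit of the dimension character is also studied in \cite{S2}. In Section \ref{s:fib} we adapt an estimate from \cite{MSY}.

Section \ref{s:basics} fixes notation and states the results we quote. Theorem I is proved in Section \ref{s:ram}. Section \ref{s:gal} draws two consequences from the congruence property. Section \ref{s:class} proves Theorem II apart from the case leading to (i), which is treated in Section \ref{s:fib}. Four elementary lemmas are collected in the Appendix.

\section{Basics of spherical fusion categories}\label{s:basics}

Our general references are \cite{ENO,EGNO}. Divisibility always refers to the ring of algebraic integers. We write $\varphi=(1+\sqrt5)/2$.

\subsection{Formal codegrees}
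Let $\CC$ be a fusion category with Grothendieck ring $K_0(\CC)$. Sums over $V$ run over its simple objects, and sums over $E$ run over the irreducible complex representations of $K_0(\CC)$. The character $\chi_E$ takes integral values in an abelian number field $K_E$ \cite[Thm.~8.51]{ENO}.

The central element $\sum_V\chi_E(V)V^*$ acts on $E$ by the \emph{formal codegree} $f_E\in K_E$, and by zero on the other irreducible representations. The number $f_E$ is a totally positive $d$-number \cite{O1,O2}. If $\lambda(x)$ is the coefficient of $\one$ in $x$, then
\begin{equation}\label{eq:trace}
\lambda=\sum_E\frac{\chi_E}{f_E},\qquad\text{and so}\qquad \sum_E\frac{\dim E}{f_E}=1 .
\end{equation}

Now let $\CC$ be spherical, with dimensions $d_V$. The global dimension $D=\sum_Vd_V^2$ is the codegree of the dimension character. Its character field $L=\BQ(d_V)$ is totally real, and we put $\Gamma=\Gal(L/\BQ)$.

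We use the following results from \cite[\S8]{ENO}. One has $D\le\FPdim\CC$. In case of equality $\CC$ is called \emph{pseudo-unitary}, and then $|d_V|=\FPdim V$. The Frobenius--Perron dimension of a fusion subcategory divides $\FPdim\CC$. A fusion category of prime Frobenius--Perron dimension is pointed.

\subsection{The modular representation of the center}
Let $F\colon Z(\CC)\to\CC$ be the forgetful functor. The simple objects $X$ of $Z(\CC)$ index an orthonormal basis $e_X$ of a Hilbert space, and the unit object has index $0$. Let $s$ be the $S$-matrix divided by $D$, and let $t=\operatorname{diag}(\theta_X)$ have order $N$. The matrix $s$ is symmetric and unitary, and $sts=t^{-1}st^{-1}$.

The map $Y\mapsto s_{XY}/s_{0X}$ is a character of $K_0(Z(\CC))$ with codegree $s_{0X}^{-2}$. In particular, $1/s_{0X}=D/d_X$ is an algebraic integer. The integers $N$ and $\Nm(D)$ have the same prime divisors \cite[Thm.~3.9]{BNRW}.

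By \cite{NS2}, the assignment $\mathfrak s=\mtx{0&-1\\1&0}\mapsto s$, $\mathfrak t=\mtx{1&1\\0&1}\mapsto t$ defines a representation $\rho$ of $SL_2(\BZ/N\BZ)$ over $\BQ(\zeta_N)$. For a prime $r$, let $N_r$ be the $r$-part of $N$. We write $G_r=SL_2(\BZ/N_r\BZ)$ for the corresponding direct factor, and $s_r,t_r$ for the images of its standard generators.

Let $\sigma=\sigma_a$ be the automorphism $\zeta_N\mapsto\zeta_N^a$, and put $h(a)=\rho(\operatorname{diag}(a,a^{-1}))$. By \cite[Thm.~II]{DLN} there are a permutation $X\mapsto\sigma X$ and signs $\epsilon_\sigma(X)$ such that
\begin{equation}\label{eq:gal}
\sigma(s_{XY})=\epsilon_\sigma(X)s_{\sigma X,Y},\qquad
h(a)^{-1}e_X=\epsilon_\sigma(X)e_{\sigma X},\qquad
\theta_{\sigma X}=\theta_X^{a^2}.
\end{equation}
It follows, by checking on generators, that $\sigma_a(\rho(\gamma))=\rho(\alpha\gamma\alpha^{-1})$ with $\alpha=\operatorname{diag}(a,1)$. Hence $\rho(G_r)$ consists of matrices over $\BQ(\zeta_{N_r})$.

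\subsection{Induction and indicators}
By \cite[\S2.3, Thm.~2.13]{O2}, there are distinct simple objects $X_E$ of $Z(\CC)$ with
$$\theta_{X_E}=1,\qquad s_{0X_E}=1/f_E,$$
such that $F(Y)$ acts on $E$ by the scalar $s_{X_EY}/s_{0X_E}$. Thus $f_E$ lies in $L$ and divides $D$. Moreover, $\sigma X_E=X_{\sigma E}$, and $\epsilon_\sigma(X_E)=1$ by total positivity.

Put $\mathbf n_V=\sum_Y[FY:V]e_Y$. Evaluating $\lambda(F(Y)V^*)$ by \eqref{eq:trace} gives
\begin{equation}\label{eq:ind}
\mathbf n_V=s\sum_E\chi_E(V^*)e_{X_E}.
\end{equation}

For $k>0$, the generalized Frobenius--Schur indicator $\nu^Y_{k,l}(V)$ is the trace of the $l$-th power of an operator of finite order on $\operatorname{Hom}(FY,V^{\otimes k})$. We need two properties from \cite[\S\S2, 5]{NS2}. The first is
$$\nu^Y_{rk,rl}(V)=\nu^Y_{k,l}(V^{\otimes r})\qquad(r\ge1).$$
The second is modular equivariance. Since $s$ and $t$ are symmetric, it can be written as
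\begin{equation}\label{eq:equiv}
\nu^Y_{k,l}(V)=\bigl(\rho(\gamma^{-1})\mathbf n_V\bigr)_Y
\quad\text{if $\gamma\in SL_2(\BZ)$ has first row $(k,l)$.}
\end{equation}
Finally, for simple $V$, the second indicator is
\begin{equation}\label{eq:nu2}
\nu_2(V)=\sum_Y[FY:V]\,s_{0Y}\,\theta_Y^2 .
\end{equation}
It equals $\pm1$ if $V$ is self-dual and $0$ otherwise \cite{NS1}.

\section{Ramification of formal codegrees}\label{s:ram}

\begin{proof}[Proof of Theorem I]
(i) Let $\alpha$ belong to the inverse different of $K_E$. The simple component of $K_0(\CC)\otimes\BQ$ containing $E$ has center $K_E$. Let $c_\alpha$ be the element of this center that acts on $E$ by $\alpha f$. By \eqref{eq:trace},
$$\lambda(c_\alpha V^*)=\Tr_{K_E/\BQ}\bigl(\alpha\chi_E(V^*)\bigr)\in\BZ$$
for every simple $V$. These numbers are the coefficients of $c_\alpha$, so $c_\alpha\in K_0(\CC)$. Its eigenvalue $\alpha f$ is therefore an algebraic integer. As $\alpha$ is arbitrary, $f$ lies in the different.

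(ii) If $v_p(f)<1$, then $p$ is at most tamely ramified in $K_E$, by (i) and Lemma \ref{a:diff}. Hence $e\mid p-1$ and $v_p(f)\ge1-1/e$. Since $v_p(f)\in\frac1e\BZ$, equality holds. Positivity of $v_p(f)$ gives $e\ge2$.

(iii) If $p\mid\Nm(f)$, then $v_p(f)>0$. Hence $v_p(f)\ge\frac12$ by (ii).
\end{proof}

\begin{cor}\label{c:eq}
If $f_E$ generates the different of $K_E$, then every irreducible representation of $K_0(\CC)$ is a Galois conjugate of $E$.
\end{cor}

\begin{proof}
Take $\alpha=1/f_E$ above. Then $\lambda(c_\alpha)=\Tr(\dim E/f_E)$ is a positive integer. It is also the contribution of the conjugates of $E$ to the sum of positive terms in \eqref{eq:trace}.
\end{proof}

\section{Galois symmetry and the conjugates of the dimension}\label{s:gal}

From now on $\CC$ is spherical.

\subsection{A conductor inequality}

\begin{lem}\label{l:cond}
Let $\psi$ be a character of $\Gamma$, and let $c$ be the product of the primes dividing its conductor. Then
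$$\sum_E\Bigl|\sum_{\tau\in\Gamma}\psi(\tau)\,\tau(1/f_E)\Bigr|^2\le\frac{|\Gamma|}{c}.$$
\end{lem}

\begin{proof}
The vector $\xi=\sum_\tau\psi(\tau)e_{\tau0}$ has squared norm $|\Gamma|$. It is fixed by $t$ and satisfies $h(a)\xi=\psi(\sigma_a)\xi$. The inner sum in the statement is the $X_E$-coordinate of $s\xi$.

Let $\Pi_r$ be the orthogonal projection onto the fixed space of $t_r$. The left side is then at most $\|\prod_r(\Pi_rs_r)\xi\|^2$. Operators belonging to different primes commute. It therefore suffices to prove that $\|\Pi_rs_r\eta\|^2\le\|\eta\|^2/r$ when $r\mid c$, for any $t_r$-fixed vector $\eta$ on which the diagonal subgroup of $G_r$ acts by $\psi$.

We have
$$\|\Pi_rs_r\eta\|^2=\frac1{N_r}\sum_{n\bmod N_r}\bigl\langle\rho\bigl(\mtx{1&0\\n&1}\bigr)\eta,\eta\bigr\rangle ,$$
with the matrices taken in $G_r$. If $n$ is a unit, then $\mtx{1&0\\n&1}=\mathfrak t^{1/n}\,\mathfrak s\operatorname{diag}(n,n^{-1})\,\mathfrak t^{1/n}$, so the $n$-th term is $\psi(\sigma_n)\langle s_r\eta,\eta\rangle$. These terms add up to zero. Each of the other $N_r/r$ terms has absolute value at most $\|\eta\|^2$.
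\end{proof}

\subsection{Denominators}

\begin{lem}\label{l:den}
Let $\chi$ be a one-dimensional character of $K_0(\CC)$ with codegree $f$, and put $X=X_\chi$. For $k\ge1$,
\begin{equation}\label{eq:coord}
\bigl(\rho\bigl(\mtx{1&0\\k&1}\bigr)e_X\bigr)_Y=\frac1f\sum_V\chi(V)\,\nu^Y_{k,-1}(V).
\end{equation}
If $r$ is a prime with $r\mid k$ and $v_r(f)>0$, then this number has valuation greater than $-v_r(f)$ at every prime above $r$.
\end{lem}

\begin{proof}
By \eqref{eq:ind} and orthogonality, $\sum_V\chi(V)\mathbf n_V=f\,se_X$. Now \eqref{eq:coord} follows from \eqref{eq:equiv} with $\gamma=\mtx{k&-1\\1&0}$.

Write $k=rk'$. By \eqref{eq:ind} and \eqref{eq:equiv}, $\nu^Y_{k',-1}$ extends to a linear functional on the Grothendieck ring that takes integral values and vanishes on commutators. Put $R=\sum_V\chi(V)V$, so that $R^2=fR$. Modulo any prime above $r$,
\begin{multline*}
\Bigl(\sum_V\chi(V)\nu^Y_{k,-1}(V)\Bigr)^r\equiv\sum_V\chi(V)^r\nu^Y_{k,-r}(V)
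=\sum_V\chi(V)^r\nu^Y_{k',-1}(V^{r})\\
\equiv\nu^Y_{k',-1}(R^r)=f^{r-1}\nu^Y_{k',-1}(R)\equiv0 .
\end{multline*}
The second congruence holds because the $r$-th power map is additive modulo $r$ and commutators.
\end{proof}

\subsection{Primes of valuation one half}

\begin{prop}\label{p:exc}
Suppose that $v_r(D)\le1$ for all primes $r$, and that $v_\ell(D)=\frac12$ for a prime $\ell$. Let $\sigma$ generate $\Gal(\BQ(\zeta_N)/\BQ(\zeta_{N/N_\ell}))$. Let $\chi$ be a one-dimensional character of $K_0(\CC)$ whose codegree satisfies $v_\ell(f)=\frac12$, and put $X=X_\chi$. Then:
\begin{enumerate}
\item[(i)] $e_X+e_{\sigma X}$ is fixed by $G_\ell$.
\item[(ii)] There are $(\ell-1)/2$ simple objects $Y$ of $Z(\CC)$, whose twists have distinct $\ell$-parts, such that
$$s_{0Y}=\pm\bigl(1/f-1/\sigma(f)\bigr).$$
\item[(iii)] $f/\sigma(f)-1$ divides $f$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem I, $\ell$ is odd and has ramification index $2$ in the field of $\chi$. So the indicated Galois group is cyclic, and $\sigma X\ne X=\sigma^2X$.

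We first show that $N_\ell=\ell$. For any simple object $Z$ of $Z(\CC)$, the codegree $(D/d_Z)^2$ has valuation at most $1$ at $\ell$. By Theorem I for $Z(\CC)$ and Lemma \ref{a:diff}, the corresponding character field is tame at $\ell$. Hence $\sigma_aZ=Z$ when $a\equiv1+\ell\pmod{N_\ell}$ and $a\equiv1\pmod{N/N_\ell}$. By \eqref{eq:gal}, $\ell^2$ does not divide the order of $\theta_Z$. Thus $G_\ell=SL_2(\mathbb F_\ell)$.

Choose $k\ge1$ with $k\equiv1\pmod\ell$ and $k\equiv0\pmod{N/\ell}$. Modulo $N$, the matrix $\mtx{1&0\\k&1}$ lies in $G_\ell$, and its image under $\rho$ is $t_\ell s_\ell t_\ell$. The vector \eqref{eq:coord} is therefore $t_\ell s_\ell e_X$, and its coordinates lie in $\BQ(\zeta_\ell)$.

At a prime $r\ne\ell$ these coordinates have integer valuations, which exceed $-1$ by Lemma \ref{l:den}. At $\ell$ their valuations are at least $-\frac12$. Hence
\begin{equation}\label{eq:int}
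\sqrt\ell\,s_\ell e_X\ \text{ has algebraic integer coordinates.}
\end{equation}
The same argument applies to $\sigma X$.

(i) Adding \eqref{eq:coord} for $\chi$ and for $\sigma\chi$ gives the coefficients $\chi(V)/f+\sigma(\chi(V)/f)$. They lie in a field unramified at $\ell$ and have valuation at least $-\frac12$, so they are integral at $\ell$. Therefore $s_\ell(e_X+e_{\sigma X})$ has algebraic integer coordinates. Its squared norm is $2$, so at most two coordinates are nonzero, by Lemma \ref{a:vec}.

By \eqref{eq:gal}, the vector $e_X+e_{\sigma X}$ is fixed by the upper triangular subgroup $B$ of $G_\ell$. It thus generates a quotient of $\BC[\mathbb P^1(\mathbb F_\ell)]$, which is the sum of the trivial and Steinberg representations. If its Steinberg component were nonzero, then $s_\ell(e_X+e_{\sigma X})$ would have a nonzero component in each of the $\ell\ge3$ eigenspaces of $t_\ell$. This is impossible, and (i) follows.

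(ii) The group $B$ acts on $w=(e_X-e_{\sigma X})/\sqrt2$ by the Legendre symbol. The representation induced from this character is the sum of the two even Weil representations $\WW_1$ and $\WW_2$. Each is realized on the even functions on $\mathbb F_\ell$. The generator $\mathfrak t$ acts by $\zeta_\ell^{bx^2}$, where $b$ is a square for one representation and a nonsquare for the other. The generator $\mathfrak s$ acts by a Fourier transform.

The $\mathfrak t$-fixed line of $\WW_i$ is spanned by the delta function at $0$. Its transform has squared norm $1/\ell$ in the eigenvalue $1$, and $2/\ell$ in each of the other $(\ell-1)/2$ eigenvalues.

Write $w=w_1+w_2$ accordingly, and let $\zeta\ne1$ be an eigenvalue of $t_\ell$ on $\WW_i$. By (i), the $\zeta$-component of $\sqrt\ell\,s_\ell e_X$ is that of $\sqrt{\ell/2}\,s_\ell w$, and it has squared norm $\|w_i\|^2$. By \eqref{eq:int}, the numbers $\|w_1\|^2$ and $\|w_2\|^2$ are totally nonnegative algebraic integers. Their sum is $1$, so one of them is $0$.

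Hence $w$ generates an irreducible subrepresentation $\WW$. By Lemma \ref{a:vec}, each of the $(\ell-1)/2$ components just considered has a single nonzero coordinate, say at $Y$. For these objects,
$$e_Y\in\WW,\qquad|\langle s_\ell w,e_Y\rangle|=\sqrt{2/\ell},\qquad|\langle s_\ell w,w\rangle|=1/\sqrt\ell .$$
The vector $se_0$ is fixed by the lower unipotent subgroup of $G_\ell$. So is its orthogonal projection to $\WW$, which is therefore a multiple of $s_\ell w$. Consequently
$$|s_{0Y}|=|\langle se_0,e_Y\rangle|=\sqrt2\,|\langle se_0,w\rangle|=|1/f-1/\sigma(f)| .$$
All these numbers are real, and (ii) follows.

(iii) The number $1/s_{0Y}=\pm f/(f/\sigma(f)-1)$ is an algebraic integer.
\end{proof}

\section{Global dimensions of norm $p^2m$}\label{s:class}

For the rest of the paper, $\CC$ satisfies the hypotheses of Theorem II.

\subsection{Reduction to three cases}
Let $d\ge2$ be the degree of $D$. Then $v_p(D)=2/d$, and $v_\ell(D)=1/d$ for each prime $\ell\mid m$. By Theorem I, $m$ is odd, and $d=2$ if $m>1$.

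Suppose $d>2$, so that $m=1$. The different of $L$ divides $D$. Hence $L$ is ramified only at $p$, and is totally and tamely ramified there. Its degree $e\ge d$ satisfies $1-1/e\le2/d$, which forces $d=e=3$. Then $D$ generates the different, and $\CC$ has rank $3$ by Corollary \ref{c:eq}. In the classification of pivotal fusion categories of rank $3$ \cite[Thm.~1.1]{O2}, only the Galois conjugates of $\CC(\mathfrak{sl}_2,5)_{\rm ad}$ have cubic dimension. This is case (v).

Now let $K=\BQ(D)$ be quadratic, and denote conjugation in $K$ by a prime. After a Galois conjugation we may assume $D>D'$. The quotient $D/D'$ is a totally positive unit, and we let $\kappa\ge3$ be its trace. Since $\kappa+2=(D+D')^2/(p^2m)$, there is a positive integer $z$ such that
\begin{equation}\label{eq:kappa}
\kappa+2=mz^2,\qquad\frac1{D'}+\frac1D=\frac zp,\qquad\frac1{D'}-\frac1D=\frac{\sqrt{\kappa-2}}{p\sqrt m}.
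\end{equation}
Let $\psi$ be the quadratic character of $\Gamma$ attached to $K$. The $|\Gamma|$ conjugates of the dimension character contribute
\begin{equation}\label{eq:vac}
\frac{|\Gamma|^3}{4}\Bigl(\frac1{D'}-\frac1D\Bigr)^2
\end{equation}
to the sum in Lemma \ref{l:cond}.

\begin{lem}\label{l:cases}
Either $\kappa=3$ and $m=5$, or else $p$ is odd and $\kappa-2\in\{p,p^2\}$.
\end{lem}

\begin{proof}
Suppose $m>1$. Apply Proposition \ref{p:exc}(iii) to the dimension character and a prime $\ell\mid m$. Taking norms shows that $\kappa-2$ divides $p^2m$. Since $m$ is odd and divides $\kappa+2$, it is prime to $\kappa-2$. Hence $\kappa-2\in\{1,p,p^2\}$. If $\kappa=3$, then $m=5$ by \eqref{eq:kappa}. If $p=2$, the values $\kappa+2=6$ and $8$ are excluded by \eqref{eq:kappa}.

Suppose $m=1$. By Theorem I and Lemma \ref{a:diff}, $p$ is odd and $K=\BQ(\sqrt p)$. As $\kappa+2$ is a square and $K=\BQ(\sqrt{\kappa^2-4})$, we have $\kappa-2=pj^2$ for an integer $j\ge1$. Lemma \ref{l:cond} and \eqref{eq:vac} give $|\Gamma|^2j^2\le4$, so $j=1$.
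\end{proof}

\subsection{Equality in the conductor inequality}
We postpone $\kappa=3$ to Section \ref{s:fib}. Put $c=pm$ if $\kappa-2=p$, and $c=m$ if $\kappa-2=p^2$. Then $K=\BQ(\sqrt c)$. This field is unramified at $2$, so it has conductor $c$. By \eqref{eq:kappa}, $1/D'-1/D=1/\sqrt c$.

Comparing \eqref{eq:vac} with Lemma \ref{l:cond}, we find that $L=K$ and that all the other terms in the lemma vanish. Thus, apart from $D$ and $D'$, every formal codegree is a rational integer dividing $D$. By \eqref{eq:trace} and \eqref{eq:kappa},
\begin{equation}\label{eq:rest}
\text{all other codegrees equal $p$,}\qquad\sum_{E}\dim E=p-z+2 .
\end{equation}
Since $\FPdim\CC\ge D>p$ is a codegree, the dimension character is the Frobenius--Perron character. In particular, $\CC$ is pseudo-unitary.

Write $d_V=(x_V+y_V\sqrt c)/2$ with $x_V,y_V\in\BZ$. We have $y_V\ge0$, because $|d_V'|\le d_V$. The orthogonality relation $\sum_Vd_Vd_V'=0$ gives
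\begin{equation}\label{eq:xy}
\sum_Vx_V^2=pmz,\qquad\sum_Vy_V^2=\frac{pmz}{c},\qquad\sum_Vx_Vy_V=\kappa-2 .
\end{equation}
The simple objects with $y_V=0$ span a fusion subcategory $\CC_0$, whose dimension is an integer dividing $D$. So $\CC_0$ is trivial, or is pointed with group $G\cong\BZ/p\BZ$.

We note the following for the second case. Suppose $G$ fixes every noninvertible simple object. Then the $p-1$ nontrivial characters of $G$ extend by zero to characters of $K_0(\CC)$. By \eqref{eq:rest}, this forces
\begin{equation}\label{eq:fixed}
z=1\quad\text{and}\quad\rk\CC=p+1 .
\end{equation}

\subsection{The case $\kappa-2=p$}
Here $p+4=mz^2$ and $\sum_Vy_V^2=z<p$.

If $\CC_0$ is nontrivial, there are fewer than $p$ noninvertible simple objects, so $G$ fixes them all. By \eqref{eq:fixed}, $z=1$ and there is only one such object $P$. By \eqref{eq:xy}, $d_P=(p+\sqrt{p^2+4p})/2$. This gives the near-group rules and case (ii).

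If $\CC_0$ is trivial, then $p-z+2\le\rk\CC\le z+1$. Together with $z^2\mid p+4$, this forces $p=5$, $z=3$, $m=1$ and $\rk\CC=4$. By \eqref{eq:xy}, the dimensions are $1,\varphi,\varphi,\varphi^2$. By Lemma \ref{a:fib}, the simple objects are $\one,U_1,U_2$ and $U_1U_2=U_2U_1$, where each $U_i$ generates a copy $\FF_i$ of $\Fib$.

Both $V\mapsto V\otimes U_2$ and $V\mapsto U_2\otimes V$ are equivalences from $\FF_1$ onto the span of $U_2$ and $U_1U_2$. They differ by a tensor autoequivalence of $\Fib$, which is necessarily trivial. Hence $U_2$ has a half-braiding with $\FF_1$. It is unique, as is that of $\one$, because $\Fib$ has no nontrivial grading. The lift of $U_2$ to the relative center is therefore self-dual and satisfies the Fibonacci rule. So $\FF_2$ lifts to the relative center, and the tensor product gives a tensor equivalence $\FF_1\boxtimes\FF_2\to\CC$. This is case (iv).

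\subsection{The case $\kappa-2=p^2$}
Here $p^2+4=mz^2$. Thus $N$ is odd and $m\equiv5\pmod8$, so $\sigma_2$ is nontrivial on $K$. Let $u=\sigma_20$.

Equation \eqref{eq:ind} and the relation $sts=t^{-1}st^{-1}$ give $\mathbf n_V^Ttse_u=\mathbf n_V^Te_u$. In other words,
$$\sum_Y[FY:V]\,s_{uY}\,\theta_Y=[Fu:V].$$
Applying $\sigma_2$ and using \eqref{eq:nu2}, we get $\nu_2(V)=[Fu:V]$. On the other hand, \eqref{eq:ind} and \eqref{eq:rest} give
$$[Fu:V]=\sum_E\frac{\chi_E(V^*)}{f_E'}=\lambda(V^*)+\Bigl(\frac1{D'}-\frac1D\Bigr)(d_V-d_V')=\lambda(V^*)+y_V .$$
Therefore $y_V\in\{0,1\}$, and $V$ is self-dual if $y_V=1$. By \eqref{eq:xy}, there are $pz$ objects with $y_V=1$.

The number of self-dual simple objects is the trace of duality on $K_0(\CC)\otimes\BC$. An anti-involution of $\operatorname{End}(E)$ has trace $\pm\dim E$. Hence \eqref{eq:rest} gives $pz+1\le p-z+2$, and so $z=1$ and $m=p^2+4$.

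Put $\delta=(p+\sqrt m)/2$, so that $\delta^2=p\delta+1$ and $D=p(1+\delta^2)$.

Suppose $\CC_0$ is nontrivial. Then $\CC$ has rank $2p$. By \eqref{eq:fixed}, the $p$ noninvertible objects form a single orbit $GP$, and $d_P=\delta$ by \eqref{eq:xy}. They are all self-dual, so $Pg=g^{-1}P$. Write $P^2=1+\sum_gn_g\,gP$. Conjugation by $h\in G$ fixes $P^2=(h^2P)^2$ and sends $gP$ to $h^2gP$. Since $p$ is odd, the $n_g$ are all equal, and dimensions give $n_g=1$. These are the Haagerup--Izumi rules.

Suppose $\CC_0$ is trivial. Then $\CC$ has rank $p+1$ and every object is self-dual. So $K_0(\CC)$ is commutative with real characters. For $V\ne\one$, write $d_V=\delta+a_V$ with $a_V\in\BZ$. By Theorem I and Lemma \ref{a:diff}, the $p-1$ characters of codegree $p$ take values in $\BQ(\zeta_p)^+$. The prime $p$ splits in $K$.

Let $\Lambda=K_0(\CC)\otimes\BZ_p$, and let $O$ be the maximal order containing it. Each field factor of $\Lambda\otimes\BQ_p$ is totally and tamely ramified, and its codegree has valuation $1$. By \eqref{eq:trace}, the dual of $O$ under the form $\lambda(xy)$ is the radical of $O$.

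Since $\Lambda$ is self-dual, it contains this radical, and $\Lambda/\operatorname{rad}O$ has half the dimension of $O/\operatorname{rad}O$. The same holds for each local factor of $\Lambda$. Each local factor has residue field $\mathbb F_p$, and hence involves exactly two field factors.

The two $p$-adic embeddings of the dimension character lie in different local factors, because $d_V-d_V'=\sqrt m$ is a $p$-adic unit for $V\ne\one$. Each is therefore paired with one Galois orbit of characters of codegree $p$, say of size $e$. Applying $\lambda$ to the idempotent of the local factor gives $1/D+e/p\in\BZ_p$. As $\delta^2\equiv1\pmod p$, this means $e\equiv-\frac12\pmod p$. So $e=(p-1)/2$.

We have found two orbits that exhaust the characters of codegree $p$. They have representatives $\chi_\pm$ with
$$\chi_\pm(V)\equiv a_V\pm1\pmod{1-\zeta_p}\qquad(V\ne\one).$$
Let $g$ generate a cyclic group of order $p$. There are unique inversion-invariant elements $V_\pm\in\BZ[\langle g\rangle]$ with augmentation $a_V\pm1$ and value $\chi_\pm(V)$ at $g=\zeta_p$.

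Let $\|\cdot\|^2$ denote the sum of the squared coefficients, and let $\Tr$ be the trace from $\BQ(\zeta_p)^+$. Parseval's identity gives
$$p\|V_\pm\|^2=(a_V\pm1)^2+2\Tr\bigl(\chi_\pm(V)^2\bigr).$$
Also $d_V^2/D+d_V'^2/D'=(1+a_V^2)/p$. Thus the identity $\lambda(V^2)=1$ becomes
$$\|V_+\|^2+\|V_-\|^2=2 .$$
The augmentations of $V_+$ and $V_-$ differ by $2$. Hence $(V_+,V_-)$ is one of
$$(1,-1),\qquad(g^i+g^{-i},0),\qquad(0,-g^i-g^{-i}),\qquad 1\le i\le(p-1)/2 .$$
These are $p$ pairs, and each pair determines all the character values of $V$. So each occurs exactly once, and $K_0(\CC)\cong R_p$. This completes case (iii).

\section{The Fibonacci case}\label{s:fib}

It remains to treat $\kappa=3$. Then $m=5$, $p\ne5$, $z=1$ and $D=p\sqrt5\,\varphi$. Let $\sigma$ be as in Proposition \ref{p:exc} for $\ell=5$, and put $u=\sigma0$. Then $d_u=\varphi^2$.

By Theorem I, $L$ is unramified outside $5p$ and has ramification index $2$ at $5$. Since it contains $K=\BQ(\sqrt5)$, we have $L=KM$ with $M$ real and ramified only at $p$. By Lemma \ref{a:diff}, $M\subseteq\BQ(\zeta_p)^+$. Put $k=[M:\BQ]$. The ring of integers of $L$ is $O_M[\varphi]$, and $\sigma$ fixes $M$.

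Let $f=\FPdim\CC$, and let $W$ be the object $X_E$ attached to the Frobenius--Perron character. Then
$$f/\sigma(f)=s_{Wu}/s_{0W}=\FPdim(u)\ge\varphi^2 .$$
In particular, $\sigma(f)\ne f$ and $\sigma W\ne W$.

\subsection{The field of the Frobenius--Perron dimension}
For a simple object $Y$ of $Z(\CC)$, put
$$a_Y=p(s_{0Y}+s_{uY}),\qquad b_Y=p\sqrt5\,(s_{uY}-s_{0Y}).$$
Then $(\sqrt5\,a_Y-b_Y)/2=d_Y/\varphi$. Hence $a_Y,b_Y\in O_M$ and $a_Y\equiv b_Y\pmod2$.

\begin{lem}\label{l:inK}
The numbers $a_W$ and $b_W$ are rational. Consequently $f\in K$.
\end{lem}

\begin{proof}
We may assume $k\ge2$, so $p$ is odd. The argument for $a_W$ follows \cite[\S\S3, 5]{MSY}.

Write $d_V=x_V+y_V\varphi$ with $x_V,y_V\in O_M$. Orthogonality of the conjugates of the dimension character gives
$$\sum_Vx_V\tau(x_V)=\sum_Vy_V\tau(y_V)=p\,\delta_{\tau,1}\qquad(\tau\in\Gal(M/\BQ)).$$
By Lemma \ref{a:var}(ii), $\rk\CC\le p+3$.

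The $a_Y$ are the coordinates of $p\,s(e_0+e_u)$. By Proposition \ref{p:exc}(i), $\theta_Y$ has $p$-power order whenever $a_Y\ne0$. Unitarity and the relation $sts=t^{-1}st^{-1}$ give
$$\sum_Ya_Y^2=2p^2,\qquad\sum_Ya_Y^2\theta_Y=2p^2(1/D+1/D')=2p .$$
By \eqref{eq:gal}, the second equality remains true with $\theta_Y^j$ in place of $\theta_Y$, for every $j$ prime to $N$.

Let $\Sigma_1$ and $\Sigma_p$ be the sums of $a_Y^2$ over the $Y$ whose twist has order $1$ and $p$, respectively. Averaging over $j$ gives $\Sigma_1-\Sigma_p/(p-1)=2p$. Since $\Sigma_1+\Sigma_p\le2p^2$, we obtain $\Sigma_1\le4p-2$. By \eqref{eq:trace}, $\sum_Ea_{X_E}\dim E=2p$. Therefore
$$\sum_E(a_{X_E}-\dim E)^2\le\Sigma_1-4p+\rk\CC\le p+1 .$$

Suppose $a_W$ has degree $n\ge2$. Each of its conjugates occurs for at least two Galois conjugates of $W$, because $\sigma W\ne W$. Lemma \ref{a:var}(i) gives $2p(n-1)/n\le p+1$, and so $n=2$. Thus $p\equiv1\pmod4$ and $a_W=(\alpha+\beta\sqrt p)/2$ with integers $\alpha$ and $\beta\ne0$. The displayed inequality gives $(\alpha-2)^2+p\beta^2\le p+1$, so $\alpha\le3$. But $a_W$ is totally positive, so $\sqrt p<\alpha$. This forces $p=5$, a contradiction. Hence $a_W\in\BZ$.

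Suppose now that $M_1=\BQ(b_W)$ has degree $n\ge2$. For a nontrivial character $\psi_1$ of $\Gal(M_1/\BQ)$, put $\hat b(\psi_1)=\sum_\tau\psi_1(\tau)\tau(b_W)$. Apply Lemma \ref{l:cond} to $\psi\psi_1$, where $\psi$ is the character of $K$. The Frobenius--Perron character has at least $n$ conjugates, and they contribute equally. Hence
$$n\Bigl(\frac kn\Bigr)^2\frac{|\hat b(\psi_1)|^2}{5p^2}\le\frac{2k}{5p},\qquad\text{and so}\qquad|\hat b(\psi_1)|^2\le2p .$$
Parseval's identity gives $\Var_{M_1}(b_W)\le2p(n-1)/n$. However, $(b_W-a_W)/2$ is an irrational integer of $M_1$. Lemma \ref{a:var}(i) then gives $\Var_{M_1}(b_W)\ge4p(n-1)/n$, a contradiction.
\end{proof}

\begin{prop}
The category $\CC$ is pseudo-unitary.
\end{prop}

\begin{proof}
The codegree $f$ generates $K$ and divides $D$. By Theorem I, $v_5(f)=\frac12$, and so $\Nm(f)=5n^2$ with $n\in\{1,p\}$. Let $\kappa_f$ be the trace of $f/f'$. As in \eqref{eq:kappa}, $\kappa_f+2$ is five times a square. So is $\kappa_f^2-4$. Hence $\kappa_f-2$ is a square prime to $5$. By Proposition \ref{p:exc}(iii), it divides $n^2$.

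If $\kappa_f=3$, then $f=n\sqrt5\,\varphi\le D$, and so $f=D$.

Otherwise $n=p$ and $\kappa_f-2=p^2$, which gives $1/f'-1/f=1/\sqrt5$. The Frobenius--Perron character and its conjugate under $\sigma$ then contribute $|\Gamma|^2/10\ge|\Gamma|/5$ to the sum in Lemma \ref{l:cond} for $\psi$. The dimension character is different from both, and it contributes a positive amount. This contradicts the lemma.
\end{proof}

\subsection{The factorization}
The center $Z(\CC)$ is now pseudo-unitary as well. Proposition \ref{p:exc}(ii) gives two simple objects $Y_1,Y_2$ of Frobenius--Perron dimension $D/D'-1=\varphi$ whose twists have different $5$-parts. By Lemma \ref{a:fib}, $Y_i=U_ig_i$, where $g_i$ is invertible and $U_i$ generates a Fibonacci subcategory $\FF_i$.

A braided Fibonacci category is nondegenerate. So $Z(\CC)\simeq\FF_1\boxtimes\FF_1'$ by \cite{Mu}, where $\FF_1'$ is the centralizer. All invertible objects lie in $\FF_1'$, whose dimension $p^2\sqrt5\,\varphi$ is not divisible by $5$. Their twists therefore have order prime to $5$. It follows that $U_1\ne U_2$.

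An object $U_1g$ with $g\ne\one$ invertible does not satisfy the Fibonacci rule. Hence $U_2\in\FF_1'$, and
$$Z(\CC)\simeq\FF_1\boxtimes\FF_2\boxtimes\mathcal P,\qquad\FPdim\mathcal P=p^2 .$$
The objects $F(U_i)$ are simple. If they were distinct, they would generate a subcategory of dimension $5\varphi^2$, which does not divide $D$. So $F(U_1)\cong F(U_2)$.

Let $\CC_0$ be the fusion subcategory generated by $F(\mathcal P)$. It is weakly integral, so its dimension is $1$ or $p$. Because $\FF_1$ lies in the center, $(U,V)\mapsto F(U)\otimes V$ defines a tensor functor $\FF_1\boxtimes\CC_0\to\CC$. This functor is surjective since $F$ is. Comparing Frobenius--Perron dimensions, we conclude that $\CC_0$ has dimension $p$ and that the functor is an equivalence \cite[\S6.3]{EGNO}. Thus $\CC_0$ is pointed, and we are in case (i). The proof of Theorem II is complete. \qed

\section*{Appendix}

The first two lemmas are standard.

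\begin{app}\label{a:diff}
Let $M$ be an abelian number field with different $\mathfrak d$, and let $e$ be the ramification index of $p$ in $M$.
\begin{enumerate}
\item[(i)] If $p\nmid e$, then $e\mid p-1$ and $v_p(\mathfrak d)=1-1/e$.
\item[(ii)] If $p\mid e$, then $v_p(\mathfrak d)\ge2-2/p$.
\item[(iii)] If $M$ is real and ramified only at $p$, and $v_p(\mathfrak d)\le1$, then $M\subseteq\BQ(\zeta_p)^+$.
\end{enumerate}
\end{app}

\begin{proof}
By the conductor--discriminant formula, $v_p(\mathfrak d)$ is the average exponent of $p$ in the conductors of the characters of $M$. This gives (i). In case (ii), a proportion at least $1-1/p$ of these exponents are at least $2$.

Statement (iii) follows from (ii) and the Kronecker--Weber theorem when $p$ is odd. For $p=2$, a nontrivial real $M$ would contain $\BQ(\sqrt2)$, whose different has valuation $3/2$.
\end{proof}

\begin{app}\label{a:vec}
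A vector of cyclotomic integers whose squared norm is a rational integer $n$ has at most $n$ nonzero coordinates.
\end{app}

\begin{proof}
For a nonzero cyclotomic integer $y$, the conjugates of $|y|^2$ are positive and have product at least $1$. Their average is therefore at least $1$.
\end{proof}

For $x$ in a totally real field $M$ of degree $k$, put $\Var_M(x)=\sum_\tau(\tau(x)-\Tr(x)/k)^2$, the sum being over the embeddings of $M$. The next lemma is due to Meng, Schopieray and Yu \cite[\S3]{MSY}.

\begin{app}\label{a:var}
Let $M\subseteq\BQ(\zeta_p)^+$ have degree $k\ge2$.
\begin{enumerate}
\item[(i)] If $x\in O_M$ is irrational, then $\Var_M(x)\ge p(k-1)/k$.
\item[(ii)] If $x_1,\dots,x_n\in O_M$ satisfy $\sum_ix_i\tau(x_i)=p\,\delta_{\tau,1}$ for all $\tau\in\Gal(M/\BQ)$, then at most $(p+3)/2$ of them are nonzero.
\end{enumerate}
\end{app}

\begin{proof}
Part (i) is \cite[Lem.~3.1]{MSY}. In (ii) we have $\sum_i\Tr(x_i)^2=kp$ and $\sum_i\Var_M(x_i)=p(k-1)$. So at most $(p-1)/k$ of the $x_i$ are nonzero and rational, and at most $k$ are irrational. Finally, $k+(p-1)/k\le(p+3)/2$.
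\end{proof}

\begin{app}\label{a:fib}
Let $Y$ be an object of Frobenius--Perron dimension $\varphi$ in a fusion category. Then $Y\cong Ug$, where $g$ is invertible and $U^2=\one+U$. If $U_1\not\cong U_2$ both satisfy this rule, then $U_1U_2$ is simple.
\end{app}

\begin{proof}
An object of dimension less than $2$ is simple. Hence $YY^*=\one+U$ with $U$ simple and self-dual of dimension $\varphi$. By reciprocity $UY$ contains $Y$, so $UY=Y+g$ with $g$ of dimension $1$. Reciprocity again gives $Y=Ug$, and then $U^2=\one+U$. For the last statement, $\operatorname{End}(U_1U_2)\cong\operatorname{Hom}(U_1^2,U_2^2)$ is one-dimensional.
\end{proof}

\end{document}
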